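\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\operatorname{Aut}}
\def\Cl{\operatorname{Cl}}
\def\pr{\operatorname{pr}}
\def\GL{\mathrm{GL}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\Ga{{\mathbb G}_a}
\def\V{{\mathcal V}}
\def\OO{{\mathcal O}}

\begin{document}

\title[Additive actions on normal surfaces]{Additive actions on normal projective surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

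\begin{abstract}
We classify, up to abstract isomorphism, the normal projective surfaces that admit an additive action, and we find all additive actions on each of them.
There is no restriction on the singularities, the number of orbits, or the characteristic.
In characteristic zero such a surface has one action, two actions, or a one-parameter family.
In positive characteristic there are families of arbitrarily large dimension, even on Hirzebruch surfaces and with four orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The study of completions of the vector group $\Ga^n$ to which the translations extend goes back to Hassett and Tschinkel \cite{HaTs99}; see also the survey \cite{ArZa22}.
The extended action is called additive.
Two problems arise already for surfaces: to find the surfaces that admit an additive action, and to find all such actions on a given surface.
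In particular, it is asked in \cite[Section~5.2]{HaTs99} whether these actions can have moduli.

In characteristic zero, several classes of surfaces have been treated.
These are the singular del Pezzo surfaces \cite{DeLo10}, the toric surfaces \cite{Dz21}, the rational surfaces with a one-dimensional torus action \cite[Section~13]{HaHu20}, and the surfaces of Picard number one \cite{Mo16}.
Our starting point is the theorem of Perepechko \cite[Theorem~5.8]{Pe25}.
It lists abstract isomorphism classes of du Val surfaces having an additive action with finitely many orbits, and counts these actions.
Some of them form one-parameter families.

Let $\K$ be an algebraically closed field of any characteristic $p\ge0$.
We solve both problems for all normal projective surfaces over $\K$, see Theorem~\ref{th:main}.
Such a surface with an additive action is given by a finite set $S$ of translation-invariant valuations, which we list.
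We attach to $S$ an integer $m\ge0$, a space of polynomials $W_m$, and a group $\Gamma_S$ of affine transformations of $W_m$, whose identity component is a torus of dimension at most two.
The sets defining the same abstract surface are obtained from $S$ by the maps $(x,y)\mapsto(x+w(y),y)$, $w\in W_m$, followed by automorphisms of $\Ga^2$.
The additive actions on the surface correspond to the $\Gamma_S$-orbits in $W_m$, and we determine which of them have finitely many orbits.

If $p=0$, then $\dim W_m\le1$, and the isomorphism classes of surfaces are the $\GL_2(\K)$-orbits of explicit finite sets of Puiseux polynomials, see Theorem~\ref{th:zero}.
Thus one is the largest number of moduli in the question of Hassett and Tschinkel.
This bound also holds for non-normal projective surfaces, see Corollary~\ref{cr:non-normal}, although we do not classify these surfaces.
If $p>0$ and $m\ge1$, then $\dim W_m$ is the number of digits of $m$ in base $p$ that differ from $p-1$, and the number of moduli is unbounded, see Corollary~\ref{cr:Fm}.

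In Section~\ref{sec:models}, we construct a completion with a prescribed boundary.
In Section~\ref{sec:coords}, we list the invariant valuations.
Here we use generic translates of formal curves, as in \cite{LuVu83}, and Puiseux series with a generic last term, as in \cite{FaJo04,Mo16}.

In Section~\ref{sec:subgroups}, we classify additive subgroups of a maximal unipotent group of automorphisms, which is the approach taken for toric surfaces in \cite{Dz21}.
For $p=0$, the resulting family of actions on the plane appears in \cite{Mo16}.

In Section~\ref{sec:isom}, we prove the main results.
We then return to du Val surfaces and find a series that has to be added to the list in \cite{Pe25}, see Proposition~\ref{pr:du-Val} and Remark~\ref{rm:comparison}.

\section{Equivariant models}\label{sec:models}
We put $G=\Ga^2$ and identify it both with the plane $\A^2$ and with the group of its translations.
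An action of $G$ on a surface $X$ is \emph{additive} if some orbit map $G\to X$ is an open embedding.
For $p=0$ this means that the action is effective and has an open orbit.
Two actions are \emph{isomorphic} if they differ by an isomorphism of surfaces and an automorphism of the algebraic group $G$.
A \emph{completion} is a normal complete surface $X$ that contains $G$ as an open subset and to which the translation action extends.
Its \emph{boundary} $X\setminus G$ is a union of curves.

A polynomial on $G$ is \emph{additive} if it is a homomorphism to $\Ga$.
\emph{Additive coordinates} are the components $(x,y)$ of a group automorphism of $G$.
For $p=0$ they are the linear coordinates, and $\Aut(G)=\GL_2(\K)$.

\begin{lemma}\label{lm:additive}
A non-zero additive polynomial has the form $\alpha(y)$ in suitable additive coordinates $(x,y)$.
If it is irreducible, then it can be taken as $y$.
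\end{lemma}
\begin{proof}
This is clear for $p=0$.
For $p>0$ write the polynomial as $\alpha_1(x)+\alpha_2(y)$.
If both summands are non-zero, say of degrees $p^i\le p^j$, then a substitution $x\mapsto x+cy^{p^{j-i}}$ lowers the degree of $\alpha_2$.
The first claim follows by induction.
The second one holds because $y$ divides $\alpha(y)$.
\end{proof}

\begin{notation}
We write divisorial valuations of $\K(G)$ as degree functions $\delta=-\operatorname{ord}_E$ and consider them up to a positive factor.
An automorphism $g$ of $\A^2$ acts on them by $(g\delta)(f)=\delta(f\circ g)$.
Let $\V$ be the set of $G$-invariant divisorial valuations.
We call $\delta\in\V$, and the curve $E$, \emph{fixed} if $G$ acts trivially on the residue field $\K(E)$.
The non-fixed valuations form a subset $\V_0\subset\V$.
For example, $\deg_x\in\V_0$ for any additive coordinates $(x,y)$.
We identify boundary curves with their valuations.
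\end{notation}

\begin{lemma}\label{lm:degx}
Let $(x,y)$ be additive coordinates. If $\delta\in\V$ and $\delta(y)\le0$, then $\delta=\deg_x$.
\end{lemma}
\begin{proof}
The numbers $\delta(y-c)$, $c\in\K$, are equal, and $0=\delta(1)\le\max(\delta(y),\delta(y-1))$.
So they vanish, and $\delta$ is trivial on $\K(y)$.
Being invariant, $\delta$ has no center on $G$. Hence $\delta(x)>0$, and the claim follows.
\end{proof}

\begin{lemma}\label{lm:smooth}
\begin{enumerate}[(i)]
\item The boundary curves of a completion $X$ form a basis of $\Cl(X)$ and generate the monoid of effective classes.
\item Any finite subset of $\V$ lies in the boundary of a smooth completion $Z$ obtained from $\PP^2$ by blowups of fixed points.
\item If $E_i$ are the boundary curves of $Z$, then $-K_Z\sim\sum k_iE_i$ with all $k_i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (iii) go back to \cite[Section~2]{HaTs99}.

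(i) The curves form a basis because $\K[x,y]$ is factorial and its units are constant.
If $D$ is supported on the boundary, then $H^0(X,D)$ is a $G$-submodule of $\K[x,y]$.
If it is non-zero, then it contains a non-zero invariant, that is, a constant. Hence $D\ge0$.

(ii) The center of an invariant valuation on a completion is $G$-stable.
By Zariski's lemma, it becomes a curve after finitely many blowups of the successive centers.

(iii) The vector fields $\partial_x,\partial_y$ are regular on $Z$ and tangent to each $E_i$.
So $\partial_x\wedge\partial_y$ vanishes exactly on the boundary.
\end{proof}

\begin{definition}
A finite non-empty set $S\subset\V$ is \emph{admissible} unless $S=\{\deg_x\}$ for some additive coordinates $(x,y)$.
\end{definition}

\begin{proposition}\label{pr:models}
The boundary of a completion is admissible, and each admissible set $S$ is the boundary of a unique completion $X_S$. Moreover, the following hold.
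\begin{enumerate}[(i)]
\item The surface $X_S$ is projective and has rational singularities.
\item An automorphism $g$ of $\A^2$ extends to an isomorphism $X_S\to X_{S'}$ if and only if $gS=S'$.
\item The number of orbits in $X_S$ is finite if and only if $S\subset\V_0$.
In this case there are $|S|$ one-dimensional orbits and one fixed point, outside of which $X_S$ is smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
If the boundary were $\{\deg_x\}$, then $y$ would be a non-constant regular function on a complete surface. So the boundary is admissible.
By Zariski's main theorem, a birational map of normal complete surfaces is an isomorphism if neither it nor its inverse contracts a curve.
This gives the uniqueness and (ii).

Given $S$, take $Z$ as in Lemma~\ref{lm:smooth}, and let $C$ be the union of the boundary curves that are not in $S$.
The lattice $\Cl(Z)$ is unimodular, so there are divisors $E_i^*$ supported on the boundary such that $E_i^*\cdot E_j$ is $1$ for $i=j$ and $0$ otherwise.
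They are nef by Lemma~\ref{lm:smooth}(i).
The divisor $N=\sum_{E_i\in S}E_i^*$ is orthogonal to the components of $C$. We claim that $N^2>0$.

If $|S|\ge2$, this holds because non-proportional nef classes have positive product by the Hodge index theorem.
Suppose that $S=\{E_1\}$ and $N^2=0$. Then the coefficient of $E_1$ in $N$ is zero.
We have $(K_Z-N)\cdot N=-k_1<0$, so $h^2(N)=0$, and the Riemann--Roch formula gives $h^0(N)\ge1+k_1/2>1$.
A non-zero $G$-invariant element of $H^0(Z,N)/\K$ is represented by an additive polynomial, and this polynomial has no pole along $E_1$.
By Lemmas~\ref{lm:additive} and~\ref{lm:degx}, $S$ is not admissible.
This proves the claim. Hence $C$ is negative definite.

Let $D>0$ be a divisor supported on $C$.
The class $K_Z+D$ has negative coefficients at the curves of $S$, so it is not effective.
Thus $H^2(\OO_Z(-D))=0$. Since $H^1(\OO_Z)=0$, we get $H^1(\OO_D)=0$ and $p_a(D)\le0$.
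By Artin's criterion \cite[Theorem~2.3]{Ar62}, a negative definite curve with this property can be contracted, and the result is a normal projective surface with rational singularities.
The action of the connected group $G$ descends by Blanchard's lemma \cite[Proposition~4.2.1]{BSU13}.
We obtain $X_S$ and (i).

Finally, a non-fixed boundary curve consists of a one-dimensional orbit and one fixed point.
The boundary is connected, and the intersection points of its components are fixed, as are the singular points of $X_S$.
This gives (iii), cf.\ \cite[Remark~5.11]{Pe25}.
\end{proof}

\section{Invariant valuations in coordinates}\label{sec:coords}
In this section we fix additive coordinates $(x,y)$ and describe the sets $\V$ and $\V_0$.
The degree of a vector is the largest degree of its components.
All derivatives $\partial^\alpha f$ and $\gamma^{(j)}$ are Hasse derivatives, that is, Taylor coefficients.

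\begin{notation}
Let $\gamma=(\gamma_1,\gamma_2)\in\K[t]^2$ have degree $e\ge1$, and let $\rho\in\QQ\cap[0,1]$.
For $f\in\K[x,y]$ and indeterminates $\xi,\eta$ we put
\begin{equation}\label{eq:delta}
\delta_{\gamma,\rho}(f)=\frac1e\deg_t f\bigl(\gamma(t)+t^{\rho e}(\xi,\eta)\bigr)
=\max_\alpha\Bigl(\frac1e\deg(\partial^\alpha f)(\gamma)+\rho|\alpha|\Bigr).
\end{equation}
By Taylor's formula, this maximum does not change if a vector of degree at most $\rho e$ is added to the argument $\gamma$.
\end{notation}

\begin{proposition}\label{pr:curves}
\begin{enumerate}[(i)]
\item The set $\V$ consists of the valuations $\delta_{\gamma,\rho}$, and $\V_0$ consists of those with $\rho=0$.
\item We have $\delta_{\gamma,\rho}=\delta_{\gamma',\rho'}$ if and only if $\rho=\rho'$ and $\deg(\gamma(t)-\gamma'(\theta))\le\rho e$ for some $\theta$ algebraic over $\K(t)$ and some extension of $\deg$ to $\K(t,\theta)$.
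\end{enumerate}
\end{proposition}
\begin{proof}
Clearly, $\delta=\delta_{\gamma,\rho}$ is $G$-invariant and $\max(\delta(x),\delta(y))=1$.
It is the restriction of a valuation of $\K(t^{1/n},\xi,\eta)$, for a suitable $n$, with residue field $\K(\xi,\eta)$.
The former field has transcendence degree one over $\K(x,y)$.
So the residue field of $\delta$ is transcendental over $\K$, and $\delta$ is divisorial.

(ii) By \eqref{eq:delta}, we have $\delta(f)-\delta(\partial^\alpha f)\ge\rho|\alpha|$ for all $f\ne0$ and all $\alpha$.
If $f$ is the equation of the image of $\gamma$, then equality holds for some $\alpha\neq0$.
Hence $\delta$ determines $\rho$.
The case $\rho=1$ is trivial, since $\delta_{\gamma,1}$ is the total degree.

Let $\rho=\rho'<1$ and $e'=\deg\gamma'$.
If $\theta$ exists, then $\deg\theta=e/e'$.
So $\delta_{\gamma',\rho}$ is the maximum in \eqref{eq:delta} with $\gamma'(\theta)$ in place of $\gamma$, and it equals $\delta_{\gamma,\rho}$.

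Conversely, let the two valuations coincide.
Embed the two valued extensions of $\K(x,y)$ that define them into one algebraically closed valued field.
We get an element $t'$ with $\deg(\gamma(t)-\gamma'(t'))\le\rho e$, where $\deg t=1$.
Consider the roots of the non-constant polynomials among $\gamma_i'(T)-\gamma_i(t)\in\K(t)[T]$, $i=1,2$.
Choose a root $\theta$ with the least $\deg(t'-\theta)$.
Then $\deg(\theta-\theta')\le\deg(t'-\theta')$ for each root $\theta'$.
Factoring both polynomials, we obtain $\deg(\gamma(t)-\gamma'(\theta))\le\rho e$.

(i) Let $\delta\in\V$ correspond to a curve $E$ on a surface $Z$ as in Lemma~\ref{lm:smooth}.
Choose a point $q\in E$ that lies on no other boundary curve and is not fixed if $\delta\in\V_0$.
A formal arc transversal to $E$ at $q$ gives a point $\gamma\in\K((t^{-1}))^2$ of some degree $e\ge1$.
For a real number $s$, put
\[
d_s(f)=\max_\alpha\bigl(\deg(\partial^\alpha f)(\gamma)+s|\alpha|\bigr).
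\]
This is the degree of $f(\gamma+u)$, where $u$ is a pair of indeterminates of degree $s$.
The center of $d_s$ on $Z$ lies in the boundary, since $d_s(x)>0$ or $d_s(y)>0$.
For $f\in\K(x,y)^\times$, the function $s\mapsto d_s(f)$ is continuous and piecewise affine with integer coefficients.

The point $u$ specializes to $0\in G$ if $s<0$, and to the generic point of $G$ if $s=0$.
The action on $Z$ is a morphism, so the center of $d_s$ is $q$ for $s<0$, and the center of $d_0$ is the closure of the orbit $Gq$.
The center of $d_e$ is the strict transform of the line at infinity.

Let $f_1,\ldots,f_n$ vanish at $q$ and generate the algebra of an affine neighbourhood of $q$.
The center of $d_s$ is $q$ if and only if $\max_i d_s(f_i)<0$.
Let $s_0$ be the least zero of this maximum.
Then $s_0\in\QQ\cap[0,e]$, and $s_0=0$ if and only if $\delta\in\V_0$.
By continuity, $d_{s_0}\le0$ on $\OO_{Z,q}$.
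So the center of $d_{s_0}$ contains $q$ and differs from $q$. Hence it is $E$.
Dropping the terms of negative degree from $\gamma$, we get $\delta=\delta_{\gamma,s_0/e}$.
Since $\delta$ determines $\rho$, both claims follow.
\end{proof}

We also need a description suited to the maps
\[
\tau_h\colon(x,y)\mapsto(x+h(y),y),\qquad h\in\K[y].
\]

\begin{notation}
Let $\Omega$ be an algebraic closure of $\K(y)$ with a chosen extension of $\deg=\deg_y$.
For $\psi\in\Omega$ and $r\in\QQ$, consider the Gauss valuation of $\Omega(x)$ given by
\[
\sum c_i(x-\psi)^i\mapsto\max_i(\deg c_i+ir).
\]
Its restriction $\delta$ to $\K(x,y)$ is divisorial. We denote it by $[\psi;r]$ and call $r(\delta)=r$ its \emph{radius}.
We also put $r(\deg_x)=\infty$.
Note that $\tau_h[\psi;r]=[\psi+h;r]$.
\end{notation}

\begin{lemma}\label{lm:radius}
Let $\delta\in\V$.
\begin{enumerate}[(i)]
\item If $\delta\ne\deg_x$, then $\delta=[\psi;r]$.
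Here $r$ is unique, and $\psi$ is unique up to degree-preserving automorphisms of $\Omega/\K(y)$ and summands of degree at most $r$.
\item The polynomials of degree at most $r(\delta)$ form a subgroup of finite index in the group $\{h\mid\tau_h\delta=\delta\}$.
If $\deg h<r(\delta)$, then $\tau_h$ acts trivially on the residue field of $\delta$.
\item Let $\delta=\delta_{\gamma,\rho}$ and $s=\rho e$. If $\deg\gamma_2\le s$, then $r(\delta)=1/\rho$. Otherwise $r(\delta)=R/\deg\gamma_2$, where
\[
R=\max\Bigl(s,\ \max_{j\ge1}\bigl(\deg\gamma_1^{(j)}+j\sigma\bigr)\Bigr),\qquad
\sigma=\min_{j\ge1}\frac{s-\deg\gamma_2^{(j)}}{j}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lm:degx}, we may assume that $\delta(y)=1$.
Recall that the extensions of a valuation to a normal algebraic extension are conjugate.
So we can extend $\delta$ to $\Omega(x)$ in agreement with $\deg$ on $\Omega$.
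The residue field of the extension is generated over $\K$ by the residues of the elements $(x-\psi)/c$, where $\psi,c\in\Omega$ and $\deg c=\delta(x-\psi)$.
One of these residues is transcendental. For any such element, the extension is the Gauss valuation with data $\psi$ and $r=\deg c$.
Two Gauss valuations coincide exactly when $r=r'$ and $\deg(\psi-\psi')\le r$.
So the uniqueness also follows from the conjugacy of extensions.

(ii) This is clear for $\deg_x$.
Otherwise the first claim follows from (i), since $\psi$ has finitely many conjugates.
If $\deg h<r$, then $\tau_h$ preserves the residue of $(x-\psi)/c$, which generates the residue field of the Gauss valuation.

(iii) Substitute $x=\gamma_1+t^s\xi$ and $y=\gamma_2+t^s\eta$.
Let $\deg\gamma_2\le s$. If $\rho=0$, then $\delta(y)=0$ and $\delta=\deg_x$.
If $\rho>0$, then $x/y^{1/\rho}$ has a transcendental residue, so $\delta=[0;1/\rho]$.

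Let $\deg\gamma_2>s$.
By the Newton polygon, the equation $\gamma_2(\theta)=y$ has a root $\theta=t+t^\sigma u$ with $\deg u=0$, and $\eta$ is a polynomial over $\K$ in the residue $\bar u$.
In particular, $\xi$ and $\bar u$ are algebraically independent.
The element $\psi=\gamma_1(\theta)$ is algebraic over $\K(y)$, and
\[
x-\psi=t^s\xi-\sum_{j\ge1}\gamma_1^{(j)}(t)\,t^{j\sigma}u^j.
\]
Thus the residue of $(x-\psi)/t^R$ is a non-constant polynomial in $\xi$ and $\bar u$.
The residue of $y/t^{\deg\gamma_2}$ lies in $\K^\times$. So $(x-\psi)/y^{R/\deg\gamma_2}$ has a transcendental residue, and we conclude as in (i).
\end{proof}

Let now $p=0$. Then $\Omega$ embeds into the field of Puiseux series in $y^{-1}$.
When writing $[\psi;r]$, we may therefore take for $\psi$ a finite sum $\sum c_\nu y^\nu$ with rational exponents $\nu>r$.
This \emph{Puiseux polynomial} is unique up to the conjugations $y^{1/n}\mapsto\zeta y^{1/n}$, $\zeta^n=1$.

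\begin{proposition}\label{pr:Puiseux}
Let $p=0$. The valuation $[\psi;r]$ lies in $\V$ if and only if $r\ge0$ and $\deg\psi\le r+1$.
It lies in $\V_0$ if and only if, in addition, $r=0$ or $\deg\psi=r+1$.
\end{proposition}
\begin{proof}
We have $[\psi;r](f)=\deg_y f(\psi(y)+\xi y^r,y)$.
The substitution $y\mapsto y-b$ preserves the leading terms of Puiseux series.
So the translation by $(a,b)$ sends $[\psi;r]$ to $[\psi+\Delta;r]$, where $\Delta=\psi(y-b)+a-\psi(y)$.
The coefficients of $\Delta$ are polynomials in $a,b$ vanishing at the origin, and $\psi$ has finitely many conjugates.
Hence the invariance means that $\deg\Delta\le r$ for all $a,b$. This is the first claim.

In this case the translation acts on the residue field by $\xi\mapsto\xi+\ell$, where $\ell$ is the coefficient of $y^r$ in $\Delta$.
The residue field is a subfield of $\K(\xi)$ different from $\K$.
So the valuation is fixed exactly when $\ell$ vanishes identically, that is, when $r>0$ and $\deg\psi<r+1$.
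\end{proof}

\begin{notation}
For $p=0$ and $\deg\psi\ge1$, we put $\langle\psi\rangle=[\psi;\deg\psi-1]\in\V_0$.
\end{notation}

\section{Additive subgroups}\label{sec:subgroups}
Here we reduce the classification of actions to a computation with polynomials in one variable.
A subgroup of $\Aut(\A^2)$ is called \emph{additive} if it is conjugate to $G$.
Automorphism groups are taken with the reduced structure.

\begin{lemma}\label{lm:reduction}
Let $Y$ be a projective surface, not necessarily normal, with an additive action whose open orbit is identified with $G=\A^2$.
Then $\Aut(Y)$ is a linear algebraic group.
Let $A\subset\Aut(Y)$ be the stabilizer of $\A^2$, and let $U\supset G$ be a maximal connected unipotent subgroup of $A$.
Then the isomorphism classes of additive actions on $Y$ correspond bijectively to the additive subgroups of $U$ up to conjugation in $A$.
\end{lemma}
\begin{proof}
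The normalization $X$ of $Y$ is a completion.
By Lemma~\ref{lm:smooth}(i), $\Aut(X)$ permutes the basis of $\Cl(X)$.
So it preserves an ample divisor class and is a linear algebraic group.
It also follows that a subgroup of finite index in $\Aut(Y)$ preserves the numerical class of an ample divisor on $Y$.
The graphs of its elements have the same Hilbert polynomial, so $\Aut(Y)$ is an algebraic group.
It is linear, since it injects into $\Aut(X)$.

The orbits of a connected unipotent group are affine, and its orbits on an affine variety are closed \cite{Ro61}.
Hence a connected unipotent subgroup of $\Aut(Y)$ that contains the image of an additive action has the same open orbit as this action.
In particular, $U$ is a maximal connected unipotent subgroup of $\Aut(Y)$.
Such subgroups are conjugate. So any additive action is isomorphic to one whose image lies in $U$, and then its open orbit is $\A^2$.
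An isomorphism between two such actions preserves $\A^2$, and two actions with the same image differ by an automorphism of $G$.
\end{proof}

\begin{notation}\label{nt:W}
Given additive coordinates $(x,y)$, let $J$ be the group of all maps
\begin{equation}\label{eq:J}
g\colon(x,y)\mapsto(ax+h(y),\,by+c),\qquad a,b\in\K^\times,\ c\in\K,\ h\in\K[y].
\end{equation}
It is the stabilizer of the subalgebra $\K[y]$ in $\Aut(\A^2)$.
The subgroup $U_m\subset J$ is given by $a=b=1$ and $\deg h\le m$.
For $q\in\K[y]$ we put
\[
H_q=\tau_q^{-1}G\tau_q=\{(x,y)\mapsto(x+u+q(y)-q(y+v),\,y+v)\mid u,v\in\K\}.
\]
For $n\ge1$, let $\pi(n)$ be the largest power of $p$ dividing $n$, and let $\pi(n)=1$ if $p=0$. Put
\[
W_m=\operatorname{span}\{y^n\mid 0<n-\pi(n)\le m<n\},
\]
and let $\pr\colon\K[y]\to W_m$ be the projection that drops all other monomials.
\end{notation}

\begin{lemma}\label{lm:W}
We have $W_0=0$. Let $m\ge1$.
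\begin{enumerate}[(i)]
\item If $p=0$, then $W_m=\K y^{m+1}$. If $p>0$, then $\dim W_m$ is the number of digits of $m$ in base $p$ that differ from $p-1$.
\item The additive subgroups of $U_m$ are the groups $H_q$ such that $n-\pi(n)\le m$ for each non-constant monomial $y^n$ of $q$.
Two of them, $H_q$ and $H_{q'}$, are conjugate in $U_m$ if and only if $\pr q=\pr q'$.
\item For $g$ as in \eqref{eq:J}, we have $g^{-1}H_qg=H_{q'}$, where $q'=a^{-1}(q(by+c)+h(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $p>0$. The only multiple $n$ of $p^j$ with $n-p^j\le m<n$ is $p^j(\lfloor m/p^j\rfloor+1)$.
It satisfies $\pi(n)=p^j$ if and only if the digit of $m$ at $p^j$ is not $p-1$, and it satisfies $n>p^j$ if and only if $p^j\le m$.

(iii) The map $\tau_q\circ g$ is $\tau_{q'}$ followed by $(x,y)\mapsto(ax,by+c)$, and the latter map normalizes $G$.

(ii) Let $H\subset U_m$ be additive. It acts on $y$ by adding constants.
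So $y$ is an irreducible additive polynomial for the group structure on $\A^2$ given by $H$ and the origin.
By Lemma~\ref{lm:additive}, $H$ is the group of translations in some coordinates $(x',y)$.
Since $\K[x',y]=\K[x,y]$, we may assume that $x'=x+q(y)$. Thus $H=H_q$.

The polynomial $(y+v)^n-y^n$ is homogeneous of degree $n$ in $(y,v)$ and has degree $n-\pi(n)$ in $y$.
This gives the condition for $H_q\subset U_m$.
It also shows that $H_q=H_{q'}$ if and only if $q-q'$ is a combination of $1$ and monomials $y^n$ with $n=\pi(n)$.
By (iii), conjugation in $U_m$ adds to $q$ an arbitrary polynomial of degree at most $m$.
\end{proof}

We will use the fact that an algebraic subgroup of $\Aut(\A^2)$ is conjugate to a subgroup of $J$ or of the affine group.
In any characteristic, this follows from the Jung--van der Kulk theorem and Serre's theorem on bounded subgroups of amalgams, see \cite{Ka79} and \cite[I.4.3]{Se80}.

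\begin{lemma}\label{lm:fusion}
In the setting of Lemma~\ref{lm:reduction}, assume that $U\ne G$.
Then $U\subset J$ in some additive coordinates. In any such coordinates the following hold for $B=A\cap J$.
\begin{enumerate}[(i)]
\item The algebra of invariants of $[U,U]$ is $\K[y]$. In particular, the normalizer of $U$ in $\Aut(\A^2)$ lies in $J$.
\item The group $B$ is the normalizer of $U$ in $A$, and $B^\circ/U$ is a torus of dimension at most two.
\item Additive subgroups of $U$ that are conjugate in $A$ are conjugate in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
In some polynomial coordinates $(x',y')$, the group $A$ consists either of maps of the form \eqref{eq:J} or of affine maps.
In the first case $A^\circ$ is solvable, so $U$ is normal in $A$.
In the second case, since $\dim U\ge3$, a linear change of $(x',y')$ turns $U$ into the group $U_1$ of these coordinates.
In both cases $U$, and hence $G$, acts on $y'$ by adding constants.
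So $y=y'-y'(0)$ is an irreducible additive polynomial.
By Lemma~\ref{lm:additive}, it is a part of additive coordinates, and then $U\subset J$.

(i) The group $G$ is its own centralizer, so $U$ is not commutative.
Thus $[U,U]$ is a non-trivial connected group of maps $\tau_h$, and its general orbits are the lines $y=\mathrm{const}$.

(ii) The group $B^\circ$ is solvable, so $U$ is the set of its unipotent elements.
This is the kernel of the pair of characters $(a,b)$ on $B^\circ$. Together with (i), this proves the claim.

(iii) If $U$ is normal in $A$, then $A=B$.
Otherwise we are in the second case, and we work in the coordinates $(x',y')$.
The group $U$ contains all translations in these coordinates, and the linear parts of two distinct conjugates of $U$ generate $\mathrm{SL}_2(\K)$.
So $A$ contains the maps $(x',y')\mapsto(b^{-1}x',by')$, which normalize $U$.
By Lemma~\ref{lm:W}, an additive subgroup of $U$ is conjugate in $U$ to some $H_{\lambda y'^2}$, and these maps multiply $\lambda$ by $b^3$.
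Hence all additive subgroups of $U$ other than $H_0$ are conjugate in $B$.
The group $H_0$ is normal in $A$, and the claim follows.
\end{proof}

\begin{proposition}\label{pr:orbits}
In the setting of Lemma~\ref{lm:reduction}, assume that $U=U_m$, $m\ge1$, in some additive coordinates.
Let $\Gamma$ be the group of affine transformations
\begin{equation}\label{eq:Gamma}
W_m\to W_m,\qquad w\mapsto\pr\bigl(a^{-1}(w(by)+h(y))\bigr),
\end{equation}
where $g$ as in \eqref{eq:J} runs over $A\cap J$.
Then $\Gamma^\circ$ is a torus of dimension at most two, and $w\mapsto H_w$ induces a bijection between $W_m/\Gamma$ and the set of isomorphism classes of additive actions on $Y$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:W}, the space $W_m$ parametrizes the $U$-conjugacy classes of additive subgroups of $U$, and $B/U$ acts on it by \eqref{eq:Gamma}.
Indeed, the constant $c$ affects only the terms of degree at most $m$.
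It remains to apply Lemmas~\ref{lm:reduction} and~\ref{lm:fusion}.
\end{proof}

\section{Isomorphism classes}\label{sec:isom}
We apply these results to $Y=X_S$.
By Proposition~\ref{pr:models}(ii), the group $A$ is then the stabilizer $A_S$ of the set $S$ in $\Aut(\A^2)$.

\begin{definition}
Additive coordinates $(x,y)$ are \emph{adapted} to an admissible set $S$ if $r(\delta)\ge1$ for all $\delta\in S$.
If such coordinates exist, then we work in them and put
\[
m(S)=\Bigl\lfloor\,\min_{\delta\in S}r(\delta)\Bigr\rfloor.
\]
We denote by $\Gamma_S$ the group of maps \eqref{eq:Gamma}, where $m=m(S)$ and $g\in J$ satisfies $gS=S$.
If there are no adapted coordinates, then we put $m(S)=0$ and $\Gamma_S=\{1\}$.
\end{definition}

\begin{lemma}\label{lm:Um}
The group $U_{m(S)}$ is a maximal connected unipotent subgroup of $A_S$ and of $\Aut(X_S)$.
In particular, $m(S)$ depends only on the abstract surface $X_S$.
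\end{lemma}
\begin{proof}
By Lemma~\ref{lm:radius}(ii), $U_{m(S)}\subset A_S$.
Let $U\supset U_{m(S)}$ be a maximal connected unipotent subgroup of $A_S$.
It is maximal in $\Aut(X_S)$ by the proof of Lemma~\ref{lm:reduction}.
If $U=G=U_0$, there is nothing to prove.

Otherwise choose additive coordinates with $U\subset J$.
If adapted coordinates $(x,y)$ are given, then they are such a choice.
Indeed, $[U,U]$ contains the translations along the $x$-axis, so the coordinate that generates its invariants in Lemma~\ref{lm:fusion}(i) is proportional to $y$.

The group $P=\{h\mid\tau_h\in U\}$ is connected, because $U\cong P\times\Ga$ as a variety.
It preserves each $\delta\in S$.
A connected group has no proper closed subgroups of finite index, so Lemma~\ref{lm:radius}(ii) gives $\deg h\le r(\delta)$ for all $h\in P$ and $\delta\in S$.
Since $U\ne G$, the group $P$ contains a non-constant polynomial.
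So the coordinates are adapted, and $U=U_{m(S)}$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\K$ be an algebraically closed field of any characteristic.
The normal projective surfaces that admit an additive action are exactly the surfaces $X_S$, where $S$ is an admissible set of valuations $\delta_{\gamma,\rho}$.
Those that admit an additive action with finitely many orbits are exactly the surfaces $X_S$ with $\rho=0$ for all elements of $S$.

Moreover, the following hold for an admissible set $S$ and $m=m(S)$.
\begin{enumerate}[(i)]
\item The surfaces $X_S$ and $X_{S'}$ are abstractly isomorphic if and only if $S'=g\tau_wS$ for some $g\in\Aut(G)$ and $w\in W_m$.
\item The map $w\mapsto H_w$ induces a bijection between $W_m/\Gamma_S$ and the set of isomorphism classes of additive actions on $X_S$.
The group $\Gamma_S^\circ$ is a torus of dimension at most two.
\item If $S\subset\V_0$, then the points $w\in W_m$ such that $H_w$ has infinitely many orbits form a union of at most $|S|$ proper affine subspaces.
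For all other $w$ there are exactly $|S|+2$ orbits.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two claims follow from Propositions~\ref{pr:models} and~\ref{pr:curves}.
Part (ii) follows from Lemma~\ref{lm:Um}, combined with Lemma~\ref{lm:reduction} if $m=0$ and with Proposition~\ref{pr:orbits} if $m\ge1$.

(i) The map $\tau_w$ conjugates $H_w$ to $G$.
So $\tau_wS$ is the boundary of a completion, and the action of $H_w$ on $X_S$ is isomorphic to the action of $G$ on $X_{\tau_wS}$.
This gives the ``if'' part.
Conversely, let $X_{S'}\cong X_S$.
By (ii), the actions of $G$ on $X_{\tau_wS}$ and $X_{S'}$ are isomorphic for some $w\in W_m$.
After composing with a translation, the isomorphism preserves the origin.
Then it restricts to a group automorphism $g$ of $G$, and $S'=g\tau_wS$.

(iii) We may assume that $m\ge1$. Let $\delta\in S$.
The group $U_m$ acts on the normalization $\PP^1$ of the corresponding curve through a homomorphism $\chi\colon U_m\to\Ga$.
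By Lemma~\ref{lm:radius}(ii), $\chi(\tau_h)=0$ if $\deg h<m$.
So the value of $\chi$ at the map $(x,y)\mapsto(x+h(y),y+v)$ is $\alpha(h_m)+\beta(v)$, where $h_m$ is the coefficient of $y^m$ in $h$, and $\alpha,\beta$ are additive polynomials.
Here $\beta\ne0$, because $\delta\in\V_0$.

Let $\ell_w(v)\in v\K[v]$ be the coefficient of $y^m$ in $w(y+v)-w(y)$. It depends linearly on $w$.
The group $H_w$ fixes the curve pointwise if and only if $\alpha\circ\ell_w=\beta$.
If this equation has a solution, then $\alpha\ne0$, and $\alpha\circ(\ell_w-\ell_{w'})=0$ implies $\ell_w=\ell_{w'}$.
So the set of solutions is empty or a coset of $\{w\mid\ell_w=0\}$, and it does not contain $0$.
We conclude by Proposition~\ref{pr:models}(iii).
\end{proof}

In characteristic zero there is a distinguished choice of $S$ for each surface.

\begin{definition}
Let $p=0$ and $m=m(S)\ge1$.
For $\delta=[\psi;r]\in S$ with $r<m+1$, let $c(\delta)$ be the coefficient of $y^{m+1}$ in $\psi$. There is at least one such $\delta$.
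We call $S$ \emph{centered} if the sum of these coefficients is zero in some adapted coordinates, which we then use.
A centered set is \emph{homogeneous} if the Puiseux polynomials of its elements are scalar multiples, possibly zero, of one monomial $y^\nu$ with $\nu\ne m+1$.
We put
\[
F=\{-c(\delta)\mid\delta\in S,\ r(\delta)=m\}\subset\K.
\]
Admissible sets with $m(S)=0$ are also called centered.
\end{definition}

\begin{theorem}\label{th:zero}
Let $p=0$. The map $S\mapsto X_S$ induces a bijection between the $\GL_2(\K)$-orbits of centered admissible sets and the abstract isomorphism classes of normal projective surfaces that admit an additive action.

Let $S$ be centered and $m=m(S)$.
Then $X_S$ admits an additive action with finitely many orbits if and only if either $m=0$ and $S\subset\V_0$, or $m\ge1$ and all $\delta\in S$ with $r(\delta)>m$ lie in $\V_0$.
The isomorphism classes of additive actions on $X_S$ are given in Table~\ref{tb:actions}.
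\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
centered set $S$ & all actions & finitely many orbits & example\\
\hline\hline
$m=0$ & $1$ & $1$ & $\{\langle y^{3/2}\rangle\}$\\
$m\ge1$, homogeneous, $F\ne\emptyset$ & $2$ & $1$ & $\{[y^{3/2};1]\}$\\
$m\ge1$, homogeneous, $F=\emptyset$ & $2$ & $2$ & $\{\langle y^{5/2}\rangle\}$\\
$m\ge1$, not homogeneous & $\K/\Gamma_S$ & $(\K\setminus F)/\Gamma_S$ & $\{\langle y^{5/2}+y^{7/4}\rangle\}$\\
\hline
\end{tabular}
\medskip
\caption{Additive actions on $X_S$ for $p=0$. The third column applies when an action with finitely many orbits exists. In the last row $\Gamma_S$ is a finite group of roots of unity, see \eqref{eq:Gamma0}.}
\label{tb:actions}
\end{table}

\begin{proof}
For $m=0$ everything follows from Theorem~\ref{th:main} and Proposition~\ref{pr:models}(iii).
Let $m\ge1$, so that $W_m=\K y^{m+1}$.
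The map $\tau_{\lambda y^{m+1}}$ preserves the radii and adds $\lambda$ to each $c(\delta)$.
Hence each surface is given by a centered set.

Let $S$ and $S'$ be centered and $X_S\cong X_{S'}$.
After a linear change we may assume that they are centered in the same coordinates.
By Theorem~\ref{th:main}(i), $S'=gS$ for some $g\in\Aut(\A^2)$.
By Lemma~\ref{lm:Um}, both $U_m$ and $gU_mg^{-1}$ are maximal connected unipotent subgroups of $A_{S'}$.
So we may assume that $g$ normalizes $U_m$.
Then $g$ has the form \eqref{eq:J} by Lemma~\ref{lm:fusion}(i).
Since $g^{-1}Gg=H_{h/a}$ lies in $U_m$, we have $\deg h\le m+1$.
Composing with an element of $U_m$, we reduce $g$ to
\[
(x,y)\mapsto(ax+\lambda y^{m+1},\,by).
\]
This map replaces $c(\delta)$ by $(ac(\delta)+\lambda)/b^{m+1}$.
Both sets are centered, so $\lambda=0$ and $g$ is linear. This proves the first claim.

For $S'=S$, the same argument shows that $A_S\cap J=U_m\rtimes T_S$, where $T_S$ is the group of maps $(x,y)\mapsto(ax,by)$ that preserve $S$. Therefore
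\begin{equation}\label{eq:Gamma0}
\Gamma_S=\{b^{m+1}/a\mid(a,b)\in T_S\}\subset\K^\times.
\end{equation}
This group is finite or equal to $\K^\times$.
The latter happens if and only if $T_S$ contains a one-parameter subgroup $(s^i,s^j)$ with $i\ne(m+1)j$.
The element $(a,b)$ sends $[\psi(y);r]$ to $[a\psi(y/b);r]$.
So a one-parameter subgroup lies in $T_S$ if and only if $i=j\nu$ for all exponents $\nu$ occurring in $S$.
Hence $\Gamma_S=\K^\times$ exactly when $S$ is homogeneous. In this case $F\subset\{0\}$.

Finally, we apply Proposition~\ref{pr:Puiseux} to $\tau_{\lambda y^{m+1}}\delta$ for $\delta\in S$.
If $r(\delta)>m$, then this valuation lies in $\V_0$ if and only if $\delta$ does.
If $r(\delta)=m$, then it lies in $\V_0$ if and only if $\lambda\ne-c(\delta)$.
The remaining claims follow from Theorem~\ref{th:main}(ii) and Proposition~\ref{pr:models}(iii).
\end{proof}

\begin{corollary}\label{cr:non-normal}
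Let $p=0$, and let $Y$ be a projective surface, not necessarily normal, that admits an additive action.
Then the set of isomorphism classes of additive actions on $Y$ has one or two elements, or is the quotient of $\A^1$ by a finite cyclic group.
\end{corollary}
\begin{proof}
If $U=G$ in Lemma~\ref{lm:reduction}, then the action is unique.
Otherwise $U\subset J$, and $\{h\mid\tau_h\in U\}$ is a finite-dimensional subspace of $\K[y]$ stable under the shifts of $y$.
Hence $U=U_m$ for some $m\ge1$, and Proposition~\ref{pr:orbits} applies.
The algebraic group $\Gamma$ contains no non-trivial translations of the line $W_m$, because $\Gamma^\circ$ is a torus.
So it is commutative and fixes a point. Thus it is finite cyclic or $\K^\times$.
\end{proof}

\begin{corollary}\label{cr:Fm}
Let $p>0$ and $m\ge1$. The additive actions on the Hirzebruch surface $\FF_m$ correspond to the polynomials $w\in W_m$ up to the substitutions $w(y)\mapsto aw(by)$, where $a,b\in\K^\times$.
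In particular, for $m=p^k-1$ the action is unique, while for $m=p^k$ the isomorphism classes of actions with four orbits depend on at least $k-2$ parameters.
\end{corollary}
\begin{proof}
We have $\FF_m=X_S$ for $S=\{\deg_x,[0;m]\}$, and a map \eqref{eq:J} preserves $S$ if and only if $\deg h\le m$.
So the first claim follows from Theorem~\ref{th:main}(ii).
For $m=p^k-1$ we have $W_m=0$.

For $m=p^k$, the space $W_m$ is spanned by the monomials $y^{p^k+p^j}$, where $0\le j\le k$, and $j\ne k$ if $p=2$.
Hence the $\Gamma_S$-orbits have codimension at least $k-2$.
The group $H_w$ acts non-trivially on the curve $\deg_x$, and it shifts the coordinate $x/y^m$ of the curve $[0;m]$ by $-\ell_w(v)$.
For $w=y^{p^k+p^j}$ we have $\ell_w=v^{p^j}$ if $j<k$ and $\ell_w=2v^{p^k}$ if $j=k$.
So $\ell_w\ne0$ for all non-zero $w\in W_m$, and these actions have four orbits.
\end{proof}

We finish by locating the du Val surfaces in our classification. The proof follows the blowup analysis of \cite[Proposition~4.4]{Pe25}.

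\begin{proposition}\label{pr:du-Val}
Let $p=0$. Apart from $\PP(1,1,2)$, the singular du Val completions with finitely many orbits are, up to $\GL_2(\K)$, the surfaces $X_S$ with the following sets $S$.
Either $S$ is listed in Table~\ref{tb:du-Val}, or it is obtained from a listed set by deleting some valuations whose curves have self-intersection number $-2$.
\end{proposition}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|c|c|}
\hline
no. & $S$ & parameters & self-intersections & type\\
\hline\hline
1 & $\deg_x,\ \langle y^n\rangle,\ \langle cy^j\rangle$ & $1\le j\le n$, \ $cy^j\ne0,y^n$ & $-n,-1,-1$ & $A_{n-j+1}$\\
2 & $\deg_x,\ \langle y^{n-1/2}+cy^{n-1}\rangle$ & $n\ge2$, \ $c\in\K$ & $-n,-1$ & $D_4$\\
3 & $\deg_x,\ \langle y^n\rangle,\ \langle y^n+y^{n-1+1/k}\rangle$ & $n\ge1$, \ $k\ge2$ & $-n,-k,-1$ & $A_k$\\
\hline
\end{tabular}
\medskip
\caption{Du Val completions with finitely many orbits and the types of their singular points. Self-intersection numbers are taken on the minimal resolution.}
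\label{tb:du-Val}
\end{table}

\begin{proof}
The action lifts to the minimal resolution $Z$, and $Z$ maps equivariantly onto a Hirzebruch surface, see \cite[Lemma~2.2, Corollary~2.5]{Pe25}.
We may assume that the ruling is given by $y$.
Contract all components of the fiber $y=\infty$ except the one, $f$, that meets the section $\deg_x$.
If there is nothing to contract, then $Z=\FF_2$ and we get $\PP(1,1,2)$.
Otherwise $f$ contains two fixed points, so it is fixed.
Since $f$ has multiplicity one, Proposition~\ref{pr:Puiseux} gives $f=[0;n]$ with $n\ge1$.
Thus $Z$ is obtained from $\FF_n$ by blowing up fixed points outside the section.

The fixed curves of $Z$ are $(-2)$-curves.
So there are exactly two blowups on $f$ and exactly one on each fixed exceptional curve.
On a non-fixed curve, only its unique node can be blown up.
The new valuations are read off from the local coordinates of \cite[Notation~3.2]{Pe25}.
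A point of a fiber component $[\psi;r]$ of multiplicity $\mu$ that is not a node gives $[\psi+cy^r;r-1/\mu]$.
A node of $[\psi;r]$ and $[\psi;r']$ gives $[\psi;(\mu r+\mu'r')/(\mu+\mu')]$.
Proposition~\ref{pr:Puiseux} tells which of them are fixed.

Suppose that two distinct points of $f$ are blown up.
Up to scaling, one of them gives the non-fixed curve $\langle y^n\rangle$.
No node can be blown up.
So the other point gives a possibly empty chain of fixed curves $[0;n-1],\ldots,[0;j]$, followed by a non-fixed curve $[cy^j;j-1]$.
Here $c\ne0$ if $j>1$, and for $j=1$ we can achieve this by a linear change of coordinates. This is row~1.

Otherwise the two blowups give $E_1=[cy^n;n-1]$ and the fixed curve $E_2=[cy^n;n-\frac12]$.
If $E_1$ is fixed, then $c=0$, $n\ge2$, and no further node can be blown up.
Up to scaling, we get the fixed curve $[y^{n-1/2};n-1]$ and then the non-fixed curve of row~2.

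If $E_1$ is not fixed, then we may assume that $c=1$.
The node on $E_1$ can be blown up any number of times, which gives fixed curves $E_i=[y^n;n-1+\frac1i]$ for $2\le i\le k$.
The last blowup is at a point of $E_k$ that is not a node. Up to scaling, it gives the last curve of row~3.

In all cases one contracts the fixed curves and any set of non-fixed $(-2)$-curves.
Conversely, each such contraction exists by Proposition~\ref{pr:models} and has du Val singularities.
\end{proof}

\begin{remark}\label{rm:comparison}
The surfaces of row~3 with $n,k\ge2$ are absent from \cite[Table~1]{Pe25}.
Their minimal resolutions have two non-contracted curves with self-intersection number at most $-2$, while the surfaces of that table have at most one.
The reason is that the curve $E_1$ is treated as fixed in \cite[Fig.~1(E)]{Pe25}, although it is not fixed by \cite[Lemma~4.3(i)]{Pe25}.
\end{remark}

\begin{remark}
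The surface given by $S=\{[y^{3/2};1]\}$ is the quintic del Pezzo surface of type $A_4$.
By Table~\ref{tb:actions}, it has exactly two additive actions.
In \cite[Section~2]{Mo16} it is stated to have a one-parameter family of non-isomorphic actions.
These are the actions $H_{\lambda y^2}$, and those with $\lambda\ne0$ are permuted transitively by the automorphisms $(x,y)\mapsto(s^3x,s^2y)$.
A surface of Picard number one that does have a one-parameter family is given in the last row of Table~\ref{tb:actions}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar62} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{ArZa22} I.~Arzhantsev and Yu.~Zaitseva, \emph{Equivariant completions of affine spaces}, Russian Math. Surveys \textbf{77} (2022), 571--650.

\bibitem{BSU13} M.~Brion, P.~Samuel, and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

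\bibitem{DeLo10} U.~Derenthal and D.~Loughran, \emph{Singular del Pezzo surfaces that are equivariant compactifications}, J. Math. Sci. \textbf{171} (2010), 714--724.

\bibitem{Dz21} S.~Dzhunusov, \emph{Additive actions on complete toric surfaces}, Internat. J. Algebra Comput. \textbf{31} (2021), 19--35.

\bibitem{FaJo04} C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{HaTs99} B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb G_a^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem{HaHu20} J.~Hausen and T.~Hummel, \emph{The automorphism group of a rational projective $\K^*$-surface}, arXiv:2010.06414.

\bibitem{Ka79} T.~Kambayashi, \emph{Automorphism group of a polynomial ring and algebraic group action on an affine space}, J. Algebra \textbf{60} (1979), 439--451.

\bibitem{LuVu83} D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

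\bibitem{Mo16} P.~Mondal, \emph{Normal equivariant compactifications of $\mathbb G_a^2$ with Picard number one}, arXiv:1610.03563.

\bibitem{Pe25} A.~Perepechko, \emph{Additive actions on projective surfaces with a finite number of orbits}, arXiv:2508.07924.

\bibitem{Ro61} M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\bibitem{Se80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
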